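\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\V}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title{A Sharp Analysis of the Limit of Zero Viscosity\\
for the Averaged Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the Sobolev topologies in which solutions of the averaged Navier--Stokes equations converge to solutions of the averaged Euler equations as the viscosity $\nu$ tends to zero, in a bounded domain of $\mathbb R^n$ with a no slip wall. For $s>1+n/p$, convergence in $W^{s,p}$ holds for all data of that class {\it if and only if} $s<2+1/p$. In this range it is uniform on every compact interval of existence of the ideal flow and requires no further compatibility condition. For smooth data we find the boundary layer explicitly and obtain the optimal rate $\nu^{\min\{1,(2+1/p-s)/2\}}$; away from the wall the error is $O(\nu)$ in every $C^k$. For $s\ge 2+1/p$, convergence fails for generic smooth compactly supported data, which corrects earlier statements of convergence in $H^s$ with $s\ge5/2$. The main tool is an estimate for the commutator of the Stokes semigroup with transport by a $C^1$ vector field.
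\end{abstract}

\tableofcontents

\section{Introduction}

Building on the geodesic description of ideal flow due to Arnold [1966], Ebin and Marsden [1970] showed that the limit of zero viscosity is regular when the fluid has no boundary. At a no slip wall the situation is much harder, because the ideal fluid slips and the viscous one does not. Holm, Kouranbaeva, Marsden, Ratiu and Shkoller [1999] proposed that Lagrangian averaging removes this obstruction, since the averaged Euler equations admit the no slip condition themselves. Our purpose is to find out exactly how far this is so. We show that {\it averaging moves the boundary layer from the velocity to its second derivatives, and the limit is regular precisely in those Sobolev norms in which such a layer is small.}

\paragraph{The Averaged Equations.} Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with smooth boundary, and fix $\alpha>0$. Let $P$ be the Leray projection and $A=-P\triangle$ the Stokes operator with no slip conditions. With $(\nabla u)_{ij}=\partial_ju^i$, write
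\[
\Lie_uv=u\cdot\nabla v+(\nabla u)^tv
\]
for the Lie derivative of $v$ regarded as a one-form. The equations are
\begin{equation}\label{nsa}
\partial_tv+\nu Av+P\Lie_uv=0,\qquad v=(1+\alpha^2A)u,\qquad
\dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
For $\nu=0$ they are the averaged Euler, or Euler-$\alpha$, equations of Holm, Marsden and Ratiu [1998]. For $\nu>0$ they are the averaged Navier--Stokes, or Navier--Stokes-$\alpha$, equations. In that case the dissipation acts through the Stokes semigroup, which imposes the second boundary condition $Au=0$ for $t>0$, as in Marsden and Shkoller [2001]. The momentum $v$ differs from $(1-\alpha^2\triangle)u$ by a gradient, and $\Lie_u\nabla\pi=\nabla(u\cdot\nabla\pi)$, so (\ref{nsa}) is the system considered by Holm et al.\ [1999].

\paragraph{Earlier Work.} The Euler-$\alpha$ equations have a smooth geodesic spray, and are locally well posed, in $H^s$ for $s>n/2+1$; see Holm et al.\ [1999], Marsden, Ratiu and Shkoller [2000] and Shkoller [2000]. The first of these papers also asserts that the viscous solutions converge in $H^s$, $s>n/2+5$, for a short time. Its argument needs the dissipative semigroup to be strongly continuous on the no slip fields of class $H^s$. The Stokes semigroup lacks this property for $s>5/2$. Shkoller [2000] and Marsden and Shkoller [2001] subsequently treated $H^3$ data with $Au_0=0$ on the wall. They state convergence in $H^s$, $n/2+1<s<3$, for almost every time and $n=2,3$. These are the closest results known to us. We shall see that such convergence cannot hold for all data when $s\ge5/2$, which for $n=3$ is the whole of that range. We know of no earlier rate of convergence or boundary layer expansion for this limit.

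Later work on domains with boundary has mostly concerned other limits, in which $\alpha\to0$; see Xiao and Xin [2012], Lopes Filho, Nussenzveig Lopes, Titi and Zang [2015] and references therein.

\paragraph{The Main Results.} The natural phase spaces are the spaces $W^{s,p}$ with $1<p<\infty$ and $s>1+n/p$, which consist of $C^1$ vector fields. Theorems \ref{main} and \ref{fail} give the following classification.
\begin{quotation}
{\it If $1+n/p<s<2+1/p$, then for every divergence free no slip datum of class $W^{s,p}$ the viscous solutions converge to the ideal one in $C([0,T];W^{s,p})$, for every $T$ less than the ideal time of existence. If $s\ge2+1/p$, convergence fails for an open dense set of smooth compactly supported data, in every domain.}
\end{quotation}
Every $H^s$ field with $s>n/2+1$ lies in $W^{2,p}$ for some $p>n$. The limit therefore holds, in $W^{2,p}$ and hence in $C^1$, for all the data covered by the smooth spray theorem, in every dimension.

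For smooth data, Theorems \ref{layer} and \ref{rates} give the boundary layer and the optimal rates. In particular,
\[
\|u^\nu-u^0\|_{C^0}\le C\nu,\qquad
\|u^\nu-u^0\|_{H^1}\le C\nu^{3/4},\qquad
\|u^\nu-u^0\|_{C^1}\le C\nu^{1/2},
\]
and all derivatives converge at the rate $\nu$ on compact subsets of $\Omega$. We treat Euclidean domains only, and our constants depend on $\alpha$.

\paragraph{Strategy of the Proofs.} There are four steps.
\begin{enumerate}
\item The commutator of $e^{-\tau A}$ with $P(u\cdot\nabla)$ is bounded on $W^{\sigma,p}$, uniformly in $\tau$, for $-1+1/p<\sigma<1/p$. This leads to bounds on the momentum that are independent of $\nu$. In the whole space, uniform transport-diffusion estimates are given by Danchin [2007]. For commutators of transport with the scalar Dirichlet Laplacian, compare Constantin and Nguyen [2018].
\item Convergence without loss of derivatives follows from strong convergence of the linear evolution operators, in the manner of Kato [1975]. The limit is identified by a uniqueness argument in Lagrangian representation.
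\item The boundary layer is governed by a heat equation. Linear layers also occur under Navier slip conditions (Iftimie and Sueur [2011], Gie and Kelliher [2012]). We make ours divergence free with an antisymmetric potential, as in Kato [1984].
\item The ideal flow does not preserve the condition $Au|_{\partial\Omega}=0$. Beir\~ao da Veiga and Crispo [2012] found an obstruction of this type for the Euler equations with slip conditions. Our proof adapts the moment identities of Dobrokhotov and Shafarevich [1994].
\end{enumerate}

\section{The Stokes Operator}

This section collects the known linear theory that we use.

\paragraph{Sobolev Spaces of Vector Fields.} Let $1<p<\infty$, with dual exponent $p'$. We write $\|\cdot\|_{s,p}$ for the norm of the Sobolev--Slobodeckij space $W^{s,p}(\Omega)$ and $\|\cdot\|_p$ for that of $L^p$. The pairing $\langle f,g\rangle=\int_\Omega f\cdot g$ is bilinear, and repeated indices are summed. Put
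\[
I_p=(-1+1/p,\,1/p).
\]
For $\sigma\in I_p$, test functions are dense in $W^{\sigma,p}$, the dual space is $W^{-\sigma,p'}$, and $\partial_j:W^{\sigma+1,p}\to W^{\sigma,p}$ is bounded. The projections $P$ and $Q=1-P$ are bounded on $W^{\sigma,p}$ for $\sigma\ge0$, by regularity for the Neumann problem, and so for all $\sigma\in I_p$ by duality. Set
\[
X^{\sigma,p}=PW^{\sigma,p},\qquad
\V^{s,p}=\{u\in W^{s,p}\mid \dv u=0,\ u|_{\partial\Omega}=0\}\quad(s\ge1).
\]
Smooth fields are dense in $X^{\sigma,p}$, whose dual is $X^{-\sigma,p'}$ when $\sigma\in I_p$.

\paragraph{The Stationary Problem.} Suppose that $\int_\Omega h$ equals the outward flux of $a_0$. Then the problem
\begin{equation}\label{stokes}
(1-\alpha^2\triangle)a+\nabla\pi=f,\qquad \dv a=h,\qquad
a|_{\partial\Omega}=a_0,\qquad \textstyle\int_\Omega\pi=0
\end{equation}
has a unique solution, and for each integer $k\ge1$
\begin{equation}\label{catt}
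\|a\|_{k,p}+\|\pi\|_{k-1,p}\le
C\big(\|f\|_{k-2,p}+\|h\|_{k-1,p}+\|a_0\|_{W^{k-1/p,p}(\partial\Omega)}\big).
\end{equation}
See Amrouche and Girault [1994]; the term of order zero is a compact perturbation that creates no kernel. When $h$ and $a_0$ vanish, $a=KPf$, where
\[
K=(1+\alpha^2A)^{-1}.
\]

\paragraph{The Resolvent.} On $X^{0,p}$ the operator $A$ has domain $\V^{2,p}$, and its transpose is the Stokes operator on $X^{0,p'}$. For $\lambda$ in the closed sector $\Sigma=\{|\arg\lambda|\le3\pi/4\}$, the resolvent $R_\lambda=(\lambda+A)^{-1}$ satisfies
\begin{equation}\label{res0}
|\lambda|\,\|R_\lambda f\|_p+\|R_\lambda f\|_{2,p}\le C\|f\|_p
\end{equation}
(Giga [1981], Farwig and Sohr [1994]). The domain of $A^{1/2}$ is $\V^{1,p}$ (Giga [1985]). The real interpolation space $(X^{0,p},\V^{2,p})_{\gamma/2,p}$ equals $X^{\gamma,p}$ for $0<\gamma<1/p$, and equals $\V^{\gamma,p}$ for $1<\gamma<2$ (Amann [2000]). The following consequence is also known; see Amann [2000] and Breit and Gaudin [2025].

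\begin{lemma}\label{scale}
For $\sigma\in I_p$, the map $K:X^{\sigma,p}\to\V^{\sigma+2,p}$ is an isomorphism, $e^{-\tau A}$ is a bounded, strongly continuous, analytic semigroup on both spaces, and
\begin{equation}\label{res}
\|R_\lambda f\|_{\gamma,p}\le C|\lambda|^{-1+(\gamma-\sigma)/2}\|f\|_{\sigma,p},
\qquad \sigma\le\gamma\le\sigma+2,\quad 0\ne\lambda\in\Sigma .
\end{equation}
\end{lemma}
{\bf Proof.} For $\sigma\ge0$ the first claim follows from (\ref{catt}) by interpolation. For $\sigma<0$, interpolate between the isomorphisms $K:X^{0,p}\to\V^{2,p}$ and $K:(\V^{2,p'})^*\to X^{0,p}$. By (\ref{res0}), the operators $(1+|\lambda|)R_\lambda$ are uniformly bounded on $X^{0,p}$ and on $\V^{2,p}$. Interpolation and duality give the same on $X^{\sigma,p}$. This proves the claim about the semigroup, and (\ref{res}) for $\gamma=\sigma$ and $\gamma=\sigma+2$. The interpolation inequality gives the other values of $\gamma$. Q.E.D.

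\section{Transport and the Stokes Semigroup}

Call a vector field $u\in C^1(\overline\Omega)$ {\it admissible} if it is divergence free and vanishes on $\partial\Omega$. Put $B_uw=P(u\cdot\nabla w)$. This operator is antisymmetric in the pairing of $X^{1,p}$ with $X^{1,p'}$.

\paragraph{Ideal Transport.} We first record that the pressure created by transport costs no derivative.

\begin{lemma}\label{press}
If $u$ is admissible and $w\in X^{1,p}$, then $Q(u\cdot\nabla w)=Q(w\cdot\nabla u)$ and
\[
\|Q(u\cdot\nabla w)\|_{\gamma,p}\le C\|\nabla u\|_\infty\|w\|_{\gamma,p},\qquad0\le\gamma\le1 .
\]
\end{lemma}
{\bf Proof.} We may take $w$ smooth. For $\varphi\in C^\infty(\overline\Omega)$,
\[
\langle u\cdot\nabla w,\nabla\varphi\rangle
=-\int_\Omega u^jw^i\partial_i\partial_j\varphi
=\langle w\cdot\nabla u,\nabla\varphi\rangle .
\]
This proves the identity and the case $\gamma=0$. Also $Q(u\cdot\nabla w)=\nabla\pi$, where $\triangle\pi=\partial_iu^j\partial_jw^i$ and $\pi$ has zero normal derivative. This gives the case $\gamma=1$. Now interpolate between $X^{0,p}$ and $X^{1,p}$. Q.E.D.

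\begin{lemma}\label{ideal}
Let $u\in C([0,T];C^1(\overline\Omega))$ be admissible, with $\|\nabla u\|_\infty\le L$. The equation $\partial_t\xi+B_u\xi=0$ has strongly continuous evolution operators $U(t,r)$, $t,r\in[0,T]$, on $X^{\sigma,p}$ for $-1+1/p<\sigma\le1$. Their norms are at most $Ce^{CL|t-r|}$.
\end{lemma}
{\bf Proof.} By Lemma \ref{press}, the operator $\xi\mapsto Q((P\xi)\cdot\nabla u)$ has norm at most $CL$ on $L^p$ and on $W^{1,p}$. Iteration along the flow of $u$ therefore solves
\[
\partial_t\xi+u\cdot\nabla\xi=Q((P\xi)\cdot\nabla u)
\]
in both spaces, in both directions of time, with the stated bound. Applying $Q$ gives $\partial_tQ\xi+Q(u\cdot\nabla Q\xi)=0$, so $\|Q\xi\|_2$ is constant for smooth data. Hence $X^{0,p}$ and $X^{1,p}$ are invariant, and on them the equation reads $\partial_t\xi+B_u\xi=0$. Interpolation covers $0<\sigma<1$. By antisymmetry the transpose of $U(t,r)$ is $U(r,t)$, which covers $\sigma<0$. Strong continuity extends by density. Q.E.D.

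\paragraph{The Commutator Estimate.} All of our uniform bounds come from the next result.

\begin{thm}\label{comm}
Let $u$ be admissible and $\sigma_0,\sigma_1\in I_p$. For all $\tau>0$ and smooth $f\in X^{0,p}$,
\begin{align}
\|[B_u,e^{-\tau A}]f\|_{\sigma_1,p}&\le C\tau^{(\sigma_0-\sigma_1)/2}\|\nabla u\|_\infty\|f\|_{\sigma_0,p},\label{c1}\\
\|[B_u,A^{1/2}e^{-\tau A}]f\|_{p}&\le C\tau^{-1/2}\|\nabla u\|_\infty\|f\|_{p}.\label{c2}
\end{align}
\end{thm}
{\bf Proof.} Let $f'\in X^{0,p'}$ be smooth and put $w=R_\lambda f$, $w'=R_\lambda f'$. By antisymmetry,
\[
\langle[B_u,R_\lambda]f,f'\rangle
=\langle u\cdot\nabla w,(\lambda+A)w'\rangle+\langle(\lambda+A)w,u\cdot\nabla w'\rangle .
\]
The two terms containing $\lambda$ cancel. Write $A=-\triangle+Q\triangle$ and integrate the terms with $-\triangle$ by parts. There is no boundary contribution, since $u$ vanishes on $\partial\Omega$. The resulting terms with second derivatives add up to $\int u\cdot\nabla(\nabla w:\nabla w')=0$. Thus
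\begin{align}
\langle[B_u,R_\lambda]f,f'\rangle
={}&\int_\Omega(\partial_ku^j+\partial_ju^k)\,\partial_jw\cdot\partial_kw'\nonumber\\
&+\langle Q(u\cdot\nabla w),\triangle w'\rangle+\langle\triangle w,Q(u\cdot\nabla w')\rangle .\label{id}
\end{align}
Let $\gamma=\max\{\sigma_0,\sigma_1,0\}\in I_p$ and $\gamma'=\max\{-\sigma_0,-\sigma_1,0\}\in I_{p'}$. By Lemma \ref{press}, the right side of (\ref{id}) is bounded by
\[
C\|\nabla u\|_\infty\big(\|w\|_{1,p}\|w'\|_{1,p'}
+\|w\|_{\gamma,p}\|w'\|_{2-\gamma,p'}
+\|w\|_{2-\gamma',p}\|w'\|_{\gamma',p'}\big).
\]
The indices on $w$ lie in $[\sigma_0,\sigma_0+2]$, those on $w'$ lie in $[-\sigma_1,2-\sigma_1]$, and in each product they add up to $2$. So (\ref{res}) and duality give
\[
\|[B_u,R_\lambda]f\|_{\sigma_1,p}\le C|\lambda|^{-1+(\sigma_1-\sigma_0)/2}\|\nabla u\|_\infty\|f\|_{\sigma_0,p}.
\]
Insert this in the formula $e^{-\tau A}=\frac1{2\pi i}\int e^{\tau\lambda}R_\lambda\,d\lambda$, taken over the boundary of $\Sigma\cap\{|\lambda|\ge1/\tau\}$. Rescaling $\lambda$ by $\tau$ gives (\ref{c1}). For (\ref{c2}), use
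$A^{1/2}e^{-\tau A}=\frac1{2\pi i}\int_{\partial\Sigma}(-\lambda)^{1/2}e^{\tau\lambda}R_\lambda\,d\lambda$ in the same way. Q.E.D.

\paragraph{Viscous Transport.} The commutators extend by density to $X^{\sigma_0,p}$ and $X^{0,p}$ respectively. They let us express viscous transport in terms of ideal transport.

\begin{lemma}\label{duh}
Let $u$ be as in Lemma \ref{ideal}, $\nu>0$ and $\sigma\in I_p$. Suppose that $\xi\in C([0,T];X^{\sigma,p})$ is smooth on $(0,T]\times\overline\Omega$, vanishes on $\partial\Omega$ for $t>0$, and solves
\[
\partial_t\xi+\nu A\xi+B_u\xi=f\in L^1(0,T;X^{\sigma,p}).
\]
Then, with $S_t=e^{-\nu tA}$,
\begin{equation}\label{duhamel}
\xi(t)=U(t,0)S_t\xi(0)+\int_0^tU(t,r)\big\{S_{t-r}f(r)+[B_{u(r)},S_{t-r}]\xi(r)\big\}\,dr .
\end{equation}
If $\sigma=0$ and $\xi(0)=0$, then for $k=0,1$
\begin{equation}\label{lin}
\|\xi(t)\|_{k,p}\le Ce^{CLt}\int_0^t(\nu(t-r))^{-k/2}\big(\|f(r)\|_p+L\|\xi(r)\|_p\big)\,dr .
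\end{equation}
\end{lemma}
{\bf Proof.} On $X^{1,p}$ we have $\partial_rU(t,r)=U(t,r)B_{u(r)}$. Hence the integrand in (\ref{duhamel}) is the derivative of $r\mapsto U(t,r)S_{t-r}\xi(r)$ on $(0,t)$, which proves (\ref{duhamel}). The same computation with $A^{1/2}S_{t-r}$ in place of $S_{t-r}$ represents $A^{1/2}\xi(t)$. Now (\ref{lin}) follows from Lemma \ref{ideal} and Theorem \ref{comm}. Q.E.D.

\section{The Limit of Zero Viscosity on $\V^{s,p}$}

\paragraph{The Nonlinear Term.} Let $u$ be smooth and admissible, and put $m=(1-\alpha^2\triangle)u$, so that $v=Pm=m+\alpha^2Q\triangle u$. Modulo gradients, the product rule gives
\begin{equation}\label{alg}
(\nabla u)^tm\equiv-\alpha^2\partial_k(\partial_ku^j\,\nabla u^j),\qquad
\Lie_um\equiv(1-\alpha^2\triangle)(u\cdot\nabla u)+\alpha^2\dv\mathsf T(\nabla u),
\end{equation}
where $\mathsf T(M)=MM^t+M^2-M^tM$ and $(\dv\mathsf T)_i=\partial_k\mathsf T_{ik}$. Therefore
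\[
N(u):=KP\Lie_uv=u\cdot\nabla u-\mathcal S(u),
\]
where $(\mathcal S(u),\pi)$ solves (\ref{stokes}) with $f=-\alpha^2\dv\mathsf T(\nabla u)$, $h=\operatorname{Tr}((\nabla u)^2)$ and $a_0=0$. The field $\mathcal S(u)$ is the particle acceleration given by the geodesic spray. By (\ref{catt}), interpolation and the usual product estimate,
\begin{equation}\label{spray}
\|\mathcal S(u)\|_{s,p}+\|\pi\|_{s-1,p}\le C\|\nabla u\|_\infty\|u\|_{s,p},\qquad s>1+n/p .
\end{equation}
So $N$ is a bounded quadratic map from $\V^{s,p}$ to $X^{s-1,p}$. By a {\it solution} of (\ref{nsa}) we mean a continuous curve in $\V^{s,p}$ that satisfies
\begin{equation}\label{uform}
\partial_tu+\nu Au+N(u)=0\quad\text{in }X^{s-2,p}.
\end{equation}

\paragraph{Convergence.} We can now prove the first main result.

\begin{thm}\label{main}
Let $1<p<\infty$, $1+n/p<s<2+1/p$ and $u_0\in\V^{s,p}$.
\begin{enumerate}
\item[(i)] For every $\nu\ge0$ there is a unique maximal solution $u^\nu\in C([0,T_\nu);\V^{s,p})$ with datum $u_0$. There are constants $c,C>0$, depending only on $\Omega,\alpha,s,p$, such that it exists and satisfies $\|u^\nu(t)\|_{s,p}\le C\|u_0\|_{s,p}$ as long as $t\|u_0\|_{s,p}\le c$.
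\item[(ii)] Let $T<T_0$. Then $T_\nu>T$ for small $\nu$, and
\[
\lim_{\nu\to0}\ \sup_{0\le t\le T}\|u^\nu(t)-u^0(t)\|_{s,p}=0 .
\]
The same holds if the viscous data depend on $\nu$ and tend to $u_0$ in $\V^{s,p}$.
\end{enumerate}
\end{thm}
{\bf Proof.} Put $\sigma=s-2\in I_p$, and fix $\sigma_0\in I_p$ with $\sigma_0>\max\{\sigma,0\}$.

\medskip\noindent{\it Step 1: fixed positive viscosity.}
Since $s-1>n/p>\sigma_0$, the map $N$ is bounded and quadratic from $\V^{s,p}$ to $X^{\sigma_0,p}$. By (\ref{res}), $e^{-\tau A}$ maps $X^{\sigma_0,p}$ to $\V^{s,p}$ with norm at most $C\tau^{-(s-\sigma_0)/2}$, and $(s-\sigma_0)/2<1$. The theory of semilinear parabolic equations (Henry [1981], Chapter 3) gives a unique maximal solution. It is smooth in $t>0$ with values in $\V^{s,p}$, and it continues as long as its norm stays bounded.

Repeated use of (\ref{catt}) in $\nu Au=-\partial_tu-N(u)$ gains one derivative at a time, so $u$ is smooth on $(0,T_\nu)\times\overline\Omega$. The same identity shows that $Au$, and hence $v$, vanishes on $\partial\Omega$ for $t>0$. Thus
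\begin{equation}\label{vform}
\partial_tv+\nu Av+B_uv=F(v),\qquad F(v)=-P\big((\nabla u)^tv\big),\quad u=Kv .
\end{equation}

\medskip\noindent{\it Step 2: uniform bounds.}
We claim that
\begin{equation}\label{F}
\|F(v)\|_{\sigma,p}\le C\|v\|_{\sigma,p}^2 .
\end{equation}
Recall that $\nabla u\in W^{\sigma+1,p}$ with $\sigma+1>n/p$. If $\sigma\ge0$, such functions are multipliers of $W^{\sigma,p}$, and (\ref{F}) follows. If $\sigma<0$, the first identity in (\ref{alg}) gives, for smooth $v$ and smooth $\phi\in X^{-\sigma,p'}$,
\[
\langle F(v),\phi\rangle=\alpha^2\langle\partial_k(\partial_ku^j\,\nabla u^j),\phi\rangle
-\alpha^2\langle\triangle u,Q(\phi\cdot\nabla u)\rangle .
\]
Both terms are at most $C\|u\|_{s,p}^2\|\phi\|_{-\sigma,p'}$, the first because $W^{\sigma+1,p}$ is an algebra and the second by Lemma \ref{press}. This proves (\ref{F}). By polarization, $F$ is Lipschitz on bounded subsets of $X^{\sigma,p}$.

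Suppose that $\|v(0)\|_{\sigma,p}\le M_0$, and let $M(t)=\sup_{r\le t}\|v(r)\|_{\sigma,p}$. Then $\|\nabla u\|_\infty\le CM(t)$ on $[0,t]$. Formula (\ref{duhamel}), with (\ref{c1}) and (\ref{F}), gives
\[
M(t)\le C_1e^{C_1tM(t)}\big(M_0+tM(t)^2\big),
\]
where $C_1\ge1$ does not depend on $\nu$. By continuity, the solution exists and satisfies $M(t)\le4C_1M_0$ up to time $\tau=c_0/M_0$, for a small $c_0>0$ independent of $\nu$. This proves (i) for $\nu>0$.

\medskip\noindent{\it Step 3: strong convergence.}
Let $u_j$ be solutions with viscosities $\nu_j\downarrow0$, such that $\|v_j(0)\|_{\sigma,p}\le M_0$ and $v_j(0)\to v_0$ in $X^{\sigma,p}$. On $[0,\tau]$, the $u_j$ are bounded in $\V^{s,p}$ and the $\partial_tu_j$ are bounded in $X^{\sigma,p}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,\tau];C^1(\overline\Omega))$ to an admissible field $u$. Let $U_j$ and $U$ be the evolution operators of $u_j$ and $u$. If $c_0$ is small enough, the contraction principle gives a solution $\bar v\in C([0,\tau];X^{\sigma,p})$ of
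\[
\bar v(t)=U(t,0)v_0+\int_0^tU(t,r)F(\bar v(r))\,dr .
\]
On the other hand, (\ref{duhamel}) reads
\[
v_j(t)=\Phi_j(t,0)v_j(0)+\int_0^t\big\{\Phi_j(t,r)F(v_j(r))+\Psi_j(t,r)v_j(r)\big\}\,dr,
\]
where
\[
\Phi_j(t,r)=U_j(t,r)e^{-\nu_j(t-r)A},\qquad
\Psi_j(t,r)=U_j(t,r)[B_{u_j(r)},e^{-\nu_j(t-r)A}] .
\]
These operators are uniformly bounded on $X^{\sigma,p}$.

Fix $f\in X^{1,p}$. By (\ref{c1}), $\|\Psi_jf\|_{\sigma,p}\le C\nu_j^{(\sigma_0-\sigma)/2}\|f\|_{\sigma_0,p}$. Moreover,
\[
(U_j-U)(t,r)f=-\int_r^tU_j(t,r')B_{(u_j-u)(r')}U(r',r)f\,dr'
\]
tends to zero in $L^p$ and is bounded in $W^{1,p}$, so it tends to zero in $X^{\sigma,p}$. Since the semigroup is strongly continuous, $(\Phi_j-U)f$ and $\Psi_jf$ both tend to zero, uniformly for $0\le r\le t\le\tau$. By density this holds uniformly for $f$ in any compact subset of $X^{\sigma,p}$, such as the ranges of $\bar v$ and $F(\bar v)$. Subtracting the two integral equations, we obtain
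\[
\|v_j(t)-\bar v(t)\|_{\sigma,p}\le o(1)+C\int_0^t\|v_j(r)-\bar v(r)\|_{\sigma,p}\,dr .
\]
By Gronwall's inequality $v_j\to\bar v$ uniformly. Thus $u=K\bar v$, and $u_j\to u$ in $C([0,\tau];\V^{s,p})$. The limit solves (\ref{uform}) with $\nu=0$ and inherits the bound of Step 2.

\medskip\noindent{\it Step 4: uniqueness for $\nu=0$.}
Let $u_1,u_2$ be two solutions with the same datum on a compact time interval. By (\ref{uform}) they are $C^1$ in $(t,x)$. Their flows $\eta_i$ are volume preserving $C^1$ diffeomorphisms that fix the boundary, and $\ddot\eta_i=\mathcal S(u_i)\circ\eta_i$. Put $J_i=(\nabla\eta_i)^{-1}$ and $\theta_i=\pi_i\circ\eta_i$. By (\ref{spray}), the quantities $J_i$, $\nabla\dot\eta_i$, $\nabla\ddot\eta_i$ and $\theta_i$ are bounded.

Let $\mathcal H$ be the space of pairs $(\phi,\psi)\in H^1_0\times L^2$ with $\int\psi=0$. Changing variables in the weak form of the problem defining $\mathcal S(u_i)$ gives, for all such pairs and $i=1,2$ (no summation),
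\begin{multline*}
\int_\Omega\ddot\eta_i\cdot\phi+\alpha^2(\nabla\ddot\eta_iJ_i):(\nabla\phi J_i)
-\theta_i\operatorname{Tr}(\nabla\phi J_i)+\psi\operatorname{Tr}(\nabla\ddot\eta_iJ_i)\\
=\int_\Omega\alpha^2\,\mathsf T(\nabla\dot\eta_iJ_i):(\nabla\phi J_i)
+\psi\operatorname{Tr}\big((\nabla\dot\eta_iJ_i)^2\big).
\end{multline*}
Write this as $\mathcal B_i(\ddot\eta_i,\theta_i)=\ell_i$. The operator $\mathcal B_1:\mathcal H\to\mathcal H^*$ is the operator of (\ref{stokes}) conjugated by a bi-Lipschitz volume preserving map, so its inverse is bounded uniformly in time. Now
\[
\mathcal B_1(\ddot\eta_1-\ddot\eta_2,\theta_1-\theta_2)=\ell_1-\ell_2-(\mathcal B_1-\mathcal B_2)(\ddot\eta_2,\theta_2).
\]
Each term on the right contains a factor $J_1-J_2$ or $\nabla(\dot\eta_1-\dot\eta_2)$, and its other coefficients are bounded. Hence
\[
\|\ddot\eta_1-\ddot\eta_2\|_{1,2}\le C\big(\|\eta_1-\eta_2\|_{1,2}+\|\dot\eta_1-\dot\eta_2\|_{1,2}\big),
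\]
and Gronwall's inequality gives $\eta_1=\eta_2$. This completes (i).

\medskip\noindent{\it Step 5: the whole interval.}
By uniqueness, the full family converges in Step 3. Take $M_0=1+\sup_{[0,T]}\|v^0\|_{\sigma,p}$. Applying Step 3 on finitely many consecutive intervals of length at most $c_0/M_0$ proves (ii). Q.E.D.

\paragraph{Remarks.} The particle flows converge in $C^1$, because the velocities do. The solutions do not depend on the choice of $(s,p)$, since any two of the spaces in the theorem embed in a third.

If $u_0$ is smooth, then $u^0$ is smooth on $[0,T_0)\times\overline\Omega$. Indeed, it exists locally in each $H^k$ by Marsden, Ratiu and Shkoller [2000], and (\ref{spray}) with the usual transport estimate gives $\frac d{dt}\|u^0\|_{k,2}\le C_k\|\nabla u^0\|_\infty\|u^0\|_{k,2}$.

\section{The Boundary Layer}

In this section $u_0$ is any smooth admissible field, $u=u^0$ is the ideal solution with momentum $v$, and $T<T_0$. The viscous solution has the same datum. We put
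\[
\epsilon=\sqrt\nu,\qquad w=u^\nu-u .
\]

\paragraph{The Profile.} Let $d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance to $\partial\Omega$ in a collar, and put $\nn=\nabla d$. We extend tangent fields on $\partial\Omega$ to $\overline\Omega$ by making them constant along normals and multiplying by a fixed cutoff supported in the collar. The extensions are orthogonal to $\nn$. Let $g$ be the extension of $v|_{\partial\Omega}=\alpha^2Au|_{\partial\Omega}$, and put
\[
G(t,x)=\alpha^{-2}\int_0^tg(r,x)\,dr .
\]
The profile $Y(t,x,z)$ is the bounded solution of
\begin{equation}\label{heat}
\partial_tY=\partial_z^2Y\quad(z>0),\qquad Y|_{t=0}=0,\qquad Y|_{z=0}=G .
\end{equation}

\begin{thm}\label{layer}
For small $\nu$ and $0\le t\le T$,
\begin{equation}\label{exp}
u^\nu(t,x)=u(t,x)+\nu Y\big(t,x,d(x)/\sqrt\nu\big)+\rho(t,x),
\end{equation}
where
\begin{equation}\label{rem}
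\|\rho(t)\|_{k,p}\le C\nu^{(3-k)/2},\qquad k=1,2,3,\quad 1<p<\infty .
\end{equation}
Moreover, $\|w(t)\|_{C^k(\Omega')}\le C\nu$ for every $k$ and every $\Omega'\Subset\Omega$. The constants do not depend on $t$ or $\nu$.
\end{thm}
{\bf Proof.} It suffices to take $p>n$. Theorem \ref{main} with $s=2$ then bounds $\|\nabla u^\nu\|_\infty$ on $[0,T]$.

\medskip\noindent{\it Step 1: a corrector for the momentum.}
Let $E_0(t,z)=\operatorname{erfc}(z/(2\sqrt t))$, $E_{-1}=\partial_zE_0$ and $E_{k+1}=-\int_z^\infty E_k$. These functions solve the heat equation, have Gaussian decay in $z$, and satisfy $E_k(t,z)=t^{k/2}E_k(1,z/\sqrt t)$. Define
\[
V_k(t,x,z)=-g(0,x)E_k(t,z)-\int_0^t\partial_rg(r,x)E_k(t-r,z)\,dr .
\]
Then $\partial_tV_k=\partial_z^2V_k$, $\partial_zV_{k+1}=V_k$, $V_k\cdot\nn=0$ and $V_0|_{z=0}=-g$. In particular, $Y=-\alpha^{-2}V_2$. The $V_k$ are smooth for $t>0$, $z\ge0$. They and all their $x$-derivatives obey the bounds
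\begin{equation}\label{Vb}
|V_k|\le Ce^{-z}\quad(k\ge0),\qquad |V_{-1}|\le Ct^{-1/2}e^{-z}.
\end{equation}
From now on profiles are evaluated at $z=d(x)/\epsilon$, and a subscript $x$ denotes differentiation at fixed $z$. The field
\[
b_1^i=\epsilon\,\partial_j(V_1^i\nn^j-V_1^j\nn^i)=V_0^i+\epsilon Z^i,\qquad
Z^i=\partial_{x_j}(V_1^i\nn^j-V_1^j\nn^i),
\]
is divergence free. On $\partial\Omega$ it equals $-g+\epsilon Z|_{z=0}$, so $Z|_{z=0}$ has zero total flux. Let $\varphi$ be harmonic with $\nn\cdot\nabla\varphi=\nn\cdot Z|_{z=0}$ on $\partial\Omega$, and let $h$ be the extension of the tangent field $(Z|_{z=0}-\nabla\varphi)|_{\partial\Omega}$. Neither depends on $\epsilon$. In every $C^k$ norm, $h=O(t^{1/2})$ and $\partial_th=O(t^{-1/2})$. With $\zeta(z)=ze^{-z}$, set
\[
b_2^i=\epsilon^2\partial_j\big[(h^i\nn^j-h^j\nn^i)\zeta(d/\epsilon)\big],\qquad
b=b_1-b_2,\qquad\beta=b-\epsilon\nabla\varphi .
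\]
On $\partial\Omega$ we have $b_2=\epsilon h$. So $\beta$ is divergence free and equals $-v$ on $\partial\Omega$ for $t>0$. Also $\beta=Pb$, and $\beta\to0$ in $L^p$ as $t\to0$.

\medskip\noindent{\it Step 2: the residual.}
Put $\mathsf e=t^{-1/2}e^{-d/(2\epsilon)}$. We claim that, pointwise,
\begin{equation}\label{resid}
(\partial_t-\nu\triangle+\Lie_u)b=\text{a gradient}+O(\epsilon\,\mathsf e),\qquad
|b|+d\,|\nabla b|\le C\mathsf e .
\end{equation}
The second bound follows from (\ref{Vb}). For the first, any profile $V$ supported in the collar satisfies
\begin{equation}\label{lap}
\nu\triangle V=\partial_z^2V+\epsilon(2\nn\cdot\nabla_x+\triangle d)\partial_zV+\epsilon^2\triangle_xV .
\end{equation}
Since $V_0$ and $Z$ solve the heat equation, $(\partial_t-\nu\triangle)b_1=O(\epsilon\mathsf e)$. The bounds on $h$ give the same for $b_2$.

Next write $u=d\,\tilde u$ with $\tilde u$ smooth. The condition $\dv u=0$ gives $u\cdot\nn=-d^2\dv\tilde u$. Hence
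\[
|u\cdot\nabla V|\le C\epsilon\big(z|\nabla_xV|+z^2|\partial_zV|\big),
\]
and $u\cdot\nabla b=O(\epsilon\mathsf e)$. Finally,
\[
(\nabla u)^tb=(\tilde u\cdot V_0)\nn+O(\epsilon\mathsf e)=\nabla(\epsilon\,\tilde u\cdot V_1)+O(\epsilon\mathsf e).
\]
This proves (\ref{resid}).

\medskip\noindent{\it Step 3: the velocity of the corrector.}
Let $y=\nu Y(t,x,d/\epsilon)$ and $\rho_1=K\beta-y$. Then $\rho_1$ solves (\ref{stokes}) with force $f_1=b-(1-\alpha^2\triangle)y$, divergence $-\nu\dv_xY$ and boundary value $-\nu G$. By (\ref{lap}) the terms $V_0$ cancel in $f_1$, so
\[
|f_1|+\epsilon|\nabla f_1|\le C\epsilon e^{-d/(2\epsilon)} .
\]
Hardy's inequality gives $\|f_1\|_{-1,p}\le C\|d f_1\|_p\le C\epsilon^2$. Derivatives of order $j\le2$ of the divergence are $O(\epsilon^{2-j})$. Thus (\ref{catt}) yields
\begin{equation}\label{rho1}
\|\rho_1\|_{k,p}\le C\epsilon^{3-k},\qquad k=1,2,3 .
\end{equation}

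\medskip\noindent{\it Step 4: the remainder for $k=2,3$.}
Put $\xi=v^\nu-v-\beta$, so that $\rho=\rho_1+K\xi$. The field $\xi$ vanishes initially and on the wall. The operator $P(\partial_t-\nu\triangle+\Lie_{u^\nu})$ annihilates gradients, and $P\Lie_wv=P(w\cdot\nabla v-(\nabla v)^tw)$. Also $|w|\le Cd\|\nabla w\|_\infty$, so $|\Lie_wb|\le C\|\nabla w\|_\infty\mathsf e$. With (\ref{resid}), these facts give
\begin{equation}\label{xi}
\partial_t\xi+\nu A\xi+P\Lie_{u^\nu}\xi=Pf,\qquad
|f|\le C(\nu+|w|)+C(\epsilon+\|\nabla w\|_\infty)\,\mathsf e .
\end{equation}
Since $w=y+\rho_1+K\xi$ and $p>n$, we have $\|w\|_{C^1}\le C(\epsilon+\|\xi\|_p)$. Move $P((\nabla u^\nu)^t\xi)$ to the right side of (\ref{xi}) and apply (\ref{lin}). The result is
\[
\|\xi(t)\|_{j,p}\le C\int_0^t(\nu(t-r))^{-j/2}\,r^{-1/2}\big(\epsilon+\|\xi(r)\|_p\big)\,dr,\qquad j=0,1 .
\]
Use Gronwall's inequality for $j=0$, and then insert the result in the case $j=1$. We obtain
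\begin{equation}\label{xib}
\|\xi\|_p\le C\epsilon,\qquad\|w\|_{C^1}\le C\epsilon,\qquad\|\xi\|_{1,p}\le C .
\end{equation}
With (\ref{catt}) and (\ref{rho1}), this proves (\ref{rem}) for $k=2,3$.

\medskip\noindent{\it Step 5: the remainder for $k=1$.}
Fix $t$, an index $j$, and a test field $\psi$ with $\|\psi\|_{p'}\le1$. Let $\phi(r)$ be the vector field carried by the ideal flow,
\[
\partial_r\phi+u\cdot\nabla\phi-\phi\cdot\nabla u=0,\qquad\phi(t)=KP\partial_j\psi .
\]
The flow is smooth, volume preserving and fixes the boundary. So $\phi(r)\in\V^{1,p'}$, and $\|\phi(r)\|_{1,p'}\le C$ by (\ref{catt}). From (\ref{xi}),
\[
\frac d{dr}\langle\xi,\phi\rangle=\langle f,\phi\rangle-\nu\langle\nabla\xi,\nabla\phi\rangle
+\langle\xi,\,w\cdot\nabla\phi-\phi\cdot\nabla w\rangle .
\]
The last two terms are $O(\nu)$ by (\ref{xib}). Hardy's inequality gives
\[
|\langle f,\phi\rangle|\le C\big(\nu+\|w\|_p+\epsilon\|d\,\mathsf e\|_p\big)\le C\big(\nu r^{-1/2}+\|K\xi\|_p\big).
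\]
Integrate in $r$ and note that $\langle\xi(t),\phi(t)\rangle=-\langle\partial_jK\xi(t),\psi\rangle$. Taking the supremum over $\psi$, we find
\[
\|K\xi(t)\|_{1,p}\le C\nu+C\int_0^t\|K\xi(r)\|_p\,dr .
\]
Gronwall's inequality completes the proof of (\ref{rem}). By the Sobolev embedding and (\ref{Vb}), we also have
\begin{equation}\label{Ck}
\|w\|_{C^k(\overline\Omega)}\le C\nu^{1-k/2},\qquad k=0,1,2 .
\end{equation}

\medskip\noindent{\it Step 6: the interior.}
On compact subsets of $\Omega$, all spatial derivatives of $y$ are exponentially small. So, locally, $w=O(\nu)$ in $H^1$ and $w=O(1)$ in $H^3$. The two-forms $q=\operatorname{curl}v$ and $\omega=(1-\alpha^2\triangle)\operatorname{curl}w$ satisfy
\[
\partial_t\omega+\Lie_{u^\nu}\omega-\nu\triangle\omega=\nu\triangle q-\Lie_wq,\qquad\omega(0)=0 .
\]
For fixed $\nu$, interior parabolic and elliptic regularity make $\omega$ smooth on $[0,T]\times\Omega$. We show by induction on $j\ge0$ that, on every compact subset of $\Omega$,
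\begin{equation}\label{ind}
\sup_t\|w\|_{H^{j+3}}\le C\nu,\qquad\int_0^T\|\nabla^{j+1}\omega\|_{L^2}^2\,dt\le C .
\end{equation}

Apply $\nabla^j$ to the equation. The right side is locally $O(\nu)$ in $L^2$. Apart from $u^\nu\cdot\nabla\nabla^j\omega$, the Lie derivative produces products of $\nabla^iu^\nu$ and $\nabla^{j+1-i}\omega$ with $1\le i\le j+1$. Those with $i=1$ are $O(|\nabla^j\omega|)$. The others occur only when $j\ge1$. By the Gagliardo--Nirenberg inequality, (\ref{Ck}) and the induction hypothesis, their local $L^2$ norms are at most $C(1+\|w\|_{C^2})\|w\|_{H^{j+2}}\le C\nu$.

Let $\chi$ be a cutoff of compact support in $\Omega$, transported by $u$. Then $(\partial_t+u^\nu\cdot\nabla)\chi=w\cdot\nabla\chi=O(\nu)$, and the energy estimate is
\[
\frac d{dt}\|\chi\nabla^j\omega\|_2^2+\nu\|\chi\nabla^{j+1}\omega\|_2^2
\le C\|\chi\nabla^j\omega\|_2^2+C\nu\|\nabla^j\omega\|^2_{L^2(\operatorname{supp}\chi)}+C\nu^2 .
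\]
Any compact subset of $[0,T]\times\Omega$ lies in $\{\chi=1\}$ for some such $\chi$. We already know that $\nabla^j\omega$ is bounded in $L^2(0,T;L^2_{\rm loc})$. One application of Gronwall's inequality gives the second bound in (\ref{ind}), and shows that $\|\nabla^j\omega\|_{L^2}^2\le C\nu$ locally. A second application improves the latter to $C\nu^2$. Since $(1-\alpha^2\triangle)\triangle w$ is a divergence of $\omega$, interior elliptic estimates give the first bound in (\ref{ind}). Q.E.D.

\paragraph{Optimal Rates.} The expansion determines the exact order of the error.

\begin{thm}\label{rates}
Let $1<p<\infty$ and $0\le s\le3$, or let $p=\infty$ and $s\in\{0,1,2\}$. Put $\kappa=(2+1/p-s)/2$. For $0<t\le T$ and small $\nu$,
\[
\|u^\nu(t)-u(t)\|_{s,p}\le C\nu^{\min\{1,\kappa\}},
\]
and $C$ is independent of $t$ if $\kappa\ge0$. If $G(t)\not\equiv0$ on $\partial\Omega$, there is $c>0$ such that, for small $\nu$,
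\[
\|u^\nu(t)-u(t)\|_{s,p}\ge c\,\nu^{\min\{1,\kappa\}} .
\]
For $p<\infty$ the lower bound holds for all $s\ge0$.
\end{thm}
{\bf Proof.} For $p=\infty$ the upper bound is (\ref{Ck}). Let $p<\infty$. The function $\nu E_2(r,d/\epsilon)=\nu r\,E_2(1,d/\sqrt{\nu r})$ has $W^{s,p}$ norm at most $C(\nu r)^\kappa$. This follows by scaling for integer $s$, and by interpolation otherwise. Since $\kappa>-1/2$, the formula for $V_2$ gives $\|y(t)\|_{s,p}\le C(\nu t)^\kappa$. By (\ref{rem}), $\|\rho\|_{s,p}\le C\nu^{\min\{1,(3-s)/2\}}$. As $(3-s)/2>\kappa$, the upper bound follows.

Now fix $t$, and suppose that $|G(t)|\ge c_1>0$ on an open subset $\Gamma$ of $\partial\Omega$. The fields $\rho/\nu$ are bounded in $C^{1/2}(\overline\Omega)$ and equal $-G$ on $\partial\Omega$. Hence
\[
\nu^{-1}w(t,x+\epsilon z\nn)\to Y(t,x,z)-G(t,x),
\]
uniformly for $x\in\Gamma$ and bounded $z$. Since $Y\to0$ as $z\to\infty$, we may fix $z_0$ so large that, with $\delta=\epsilon z_0$ and $\nu$ small,
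\[
|w(x+2\delta\nn)-2w(x+\delta\nn)+w(x)|\ge c_1\nu/2,\qquad x\in\Gamma .
\]
The left side is at most $C\delta^k\|w\|_{C^k}$ for $k=0,1,2$, which settles $p=\infty$. It is also at most
\[
C\delta^{2-1/p}\Big(\int_0^{2\delta}|\nabla^2w(x+r\nn)|^p\,dr\Big)^{1/p}.
\]
Integration over $\Gamma$ gives $\|w\|_{2,p}\ge c\,\epsilon^{1/p}$.

For $s>2$, interpolate $W^{2,p}$ between $W^{1,p}$ and $W^{s,p}$. For $s<2$, interpolate it between $W^{s,p}$ and $W^{3,p}$. The upper bounds $\|w\|_{k,p}\le C\epsilon^{2+1/p-k}$, $k=1,3$, then give $\|w\|_{s,p}\ge c\nu^\kappa$ for all $s\ge0$.

Finally, the trace inequality $\|\rho\|^p_{L^p(\partial\Omega)}\le C\|\rho\|_p^{p-1}\|\rho\|_{1,p}$ and (\ref{rem}) give $\|\rho\|_p\ge c\nu$. Since $\|y\|_p=o(\nu)$, we also have $\|w\|_p\ge c\nu/2$. Q.E.D.

\section{Failure of Convergence for $s\ge2+1/p$}

It remains to see that the layer is present even when the fluid is initially at rest near the wall. Let $\mathcal C$ be the space of smooth divergence free fields of compact support in $\Omega$, with the topology of $C^\infty(\overline\Omega)$. Such fields satisfy $A^ku_0=0$ on $\partial\Omega$ for every $k$.

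\begin{thm}\label{fail}
For each $u_0$ in an open dense subset of $\mathcal C$ there is $t_0>0$ such that, for all $0<t\le t_0$ and $1<p<\infty$,
\[
\liminf_{\nu\to0}\|u^\nu(t)-u^0(t)\|_{2+1/p,\,p}>0,\qquad
\lim_{\nu\to0}\|u^\nu(t)\|_{s,p}=\infty\quad\text{for }s>2+1/p .
\]
\end{thm}
{\bf Proof.} For $u_0\in\mathcal C$, the fields $v_0=(1-\alpha^2\triangle)u_0$ and $H=\Lie_{u_0}v_0$ have compact support. Put $\Lambda(u_0)=(PH)|_{\partial\Omega}$. By (\ref{nsa}),
\[
G(t)=-\frac{t^2}{2\alpha^2}\Lambda(u_0)+O(t^3)\quad\text{on }\partial\Omega .
\]
So Theorem \ref{rates} gives the conclusion whenever $\Lambda(u_0)\ne0$. The map $\Lambda$ is continuous and quadratic. The set where it does not vanish is therefore open and dense, provided that it is not empty.

Suppose that $u_0$ is supported in a ball $B\Subset\Omega$ and that $\Lambda(u_0)=0$. Write $H=PH+\nabla\pi$. The function $\pi$ is harmonic in the connected set $\Omega\setminus\overline B$, and $\nabla\pi=0$ on $\partial\Omega$. By unique continuation $\pi$ is constant on that set, and we take the constant to be zero.

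Let $D=\operatorname{diag}(-1,1,0,\dots,0)$. The field $Dx$ is a gradient, so it is orthogonal to $PH$. It is also divergence free, so it is orthogonal to the gradient of the compactly supported function $\pi$. Hence $\langle H,Dx\rangle=0$. On the other hand, integration by parts gives
\begin{align*}
\langle H,Dx\rangle&=\langle v_0,\,(Dx)\cdot\nabla u_0-Du_0\rangle\\
&=\|u_0^1\|_2^2-\|u_0^2\|_2^2
+\alpha^2\big(\|\nabla u_0^1\|_2^2-\|\nabla u_0^2\|_2^2+\|\partial_2u_0\|_2^2-\|\partial_1u_0\|_2^2\big).
\end{align*}
Take $u_0=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi=\chi(x)\sin kx_1$ and $0\ne\chi\in C_c^\infty(B)$. The last expression then equals $-\alpha^2k^4\|\chi\|_2^2+O(k^3)$. Thus $\Lambda(u_0)\ne0$ for large $k$. Q.E.D.

\paragraph{Comments on the Hilbert Setting.} The interval $1+n/p<s<2+1/p$ is nonempty exactly when $p>n-1$. In the plane, it contains the spaces $H^s$ with $2<s<5/2$. In dimension three and higher, the limit is regular in none of the spaces $H^s$, $s>n/2+1$, although by Theorem \ref{main} it holds in $C^1$ for all data from those spaces.

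For second grade fluids the dissipative term in (\ref{uform}) is instead $\nu KAu$, which is bounded on $H^s$ and imposes no second boundary condition. Theorem \ref{fail} has no bearing on the regular limit proved for that model by Marsden, Ratiu and Shkoller [2000].

\subsection*{References}
\addcontentsline{toc}{section}{References}
\begin{description}

\item Amann, H. [2000] On the strong solvability of the Navier--Stokes equations, {\it J. Math. Fluid Mech.} {\bf 2}, 16--98.

\item Amrouche, C. and V. Girault [1994] Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, {\it Czechoslovak Math. J.} {\bf 44}, 109--140.

\item Arnold, V.I. [1966] Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, {\it Ann. Inst. Fourier} {\bf 16}, 319--361.

\item Beir\~ao da Veiga, H. and F. Crispo [2012] The 3-D inviscid limit result under slip boundary conditions. A negative answer, {\it J. Math. Fluid Mech.} {\bf 14}, 55--59.

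\item Breit, D. and A. Gaudin [2025] Optimal regularity results for the Stokes--Dirichlet problem, arXiv:2511.19091.

\item Constantin, P. and H.Q. Nguyen [2018] Local and global strong solutions for SQG in bounded domains, {\it Physica D} {\bf 376--377}, 195--203.

\item Danchin, R. [2007] Uniform estimates for transport-diffusion equations, {\it J. Hyperbolic Differ. Equ.} {\bf 4}, 1--17.

\item Dobrokhotov, S.Yu. and A.I. Shafarevich [1994] Some integral identities and remarks on the decay at infinity of the solutions to the Navier--Stokes equations in the entire space, {\it Russian J. Math. Phys.} {\bf 2}, 133--135.

\item Ebin, D. and J.E. Marsden [1970] Groups of diffeomorphisms and the motion of an incompressible fluid, {\it Ann. of Math.} {\bf 92}, 102--163.

\item Farwig, R. and H. Sohr [1994] Generalized resolvent estimates for the Stokes system in bounded and unbounded domains, {\it J. Math. Soc. Japan} {\bf 46}, 607--643.

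\item Gie, G.-M. and J.P. Kelliher [2012] Boundary layer analysis of the Navier--Stokes equations with generalized Navier boundary conditions, {\it J. Differential Equations} {\bf 253}, 1862--1892.

\item Giga, Y. [1981] Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, {\it Math. Z.} {\bf 178}, 297--329.

\item Giga, Y. [1985] Domains of fractional powers of the Stokes operator in $L_r$ spaces, {\it Arch. Rat. Mech. Anal.} {\bf 89}, 251--265.

\item Henry, D. [1981] {\it Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. {\bf 840}, Springer-Verlag.

\item Holm, D.D., S. Kouranbaeva, J.E. Marsden, T. Ratiu and S. Shkoller [1999] A nonlinear analysis of the averaged Euler equations, arXiv:chao-dyn/9903036.

\item Holm, D.D., J.E. Marsden and T.S. Ratiu [1998] The Euler--Poincar\'e equations and semidirect products with applications to continuum theories, {\it Adv. in Math.} {\bf 137}, 1--81.

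\item Iftimie, D. and F. Sueur [2011] Viscous boundary layers for the Navier--Stokes equations with the Navier slip conditions, {\it Arch. Rat. Mech. Anal.} {\bf 199}, 145--175.

\item Kato, T. [1975] Quasi-linear equations of evolution, with applications to partial differential equations, Lecture Notes in Math. {\bf 448}, Springer-Verlag, 25--70.

\item Kato, T. [1984] Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, {\it Seminar on Nonlinear Partial Differential Equations}, S.S. Chern, Ed., Springer-Verlag, 85--98.

\item Lopes Filho, M.C., H.J. Nussenzveig Lopes, E.S. Titi and A. Zang [2015] Convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: indifference to boundary layers, {\it Physica D} {\bf 292--293}, 51--61.

\item Marsden, J.E., T.S. Ratiu and S. Shkoller [2000] The geometry and analysis of the averaged Euler equations and a new diffeomorphism group, {\it Geom. Funct. Anal.} {\bf 10}, 582--599.

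\item Marsden, J.E. and S. Shkoller [2001] Global well-posedness for the Lagrangian averaged Navier--Stokes (LANS-$\alpha$) equations on bounded domains, {\it Phil. Trans. R. Soc. Lond. A} {\bf 359}, 1449--1468.

\item Shkoller, S. [2000] Analysis on groups of diffeomorphisms of manifolds with boundary and the averaged motion of a fluid, {\it J. Differential Geom.} {\bf 55}, 145--191.

\item Xiao, Y. and Z. Xin [2012] On 3D Lagrangian Navier--Stokes $\alpha$ model with a class of vorticity-slip boundary conditions, arXiv:1206.4119.

\end{description}
\end{document}
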